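\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introOdd}{Corollary \ref{cor:odd}}
\newtheorem*{introClass}{Theorem \ref{thm:classes}}
\newtheorem*{introMetric}{Theorem \ref{thm:metric}}
\newtheorem*{introInacc}{Theorem \ref{thm:inacc}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Forb}{Forb}
\newcommand{\arr}{\rightarrowtail}

\title[Vertex partitions of infinite graphs]{Vertex partitions of infinite graphs\\ without short odd cycles}
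\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in \textsf{ZFC} that every graph $X$ has an induced vertex-Ramsey graph, for any number of colors, whose balls of a prescribed radius map homomorphically into a forest of copies of $X$. In particular, the Ramsey graph can omit the short odd cycles and the cliques which $X$ omits. This extends a theorem of Erd\H{o}s and Hajnal from a single edge to arbitrary graphs. We also obtain isometric partition theorems for metric spaces with infinitely many colors.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how sparse a vertex-Ramsey graph can be, up to local homomorphisms, when the target graph and the number of colors are both allowed to be infinite.

Given graphs $X,Y$ and a cardinal $\mu$, we write
\[
Y\arr (X)^1_\mu
\]
if every coloring of the vertices of $Y$ with $\mu$ colors is constant on some induced copy of $X$. We then call $Y$ a \emph{$\mu$-host} of $X$. For example, the $\mu$-hosts of a single edge are the graphs of chromatic number greater than $\mu$. Hosts always exist, and the problem is to find one which omits the configurations that $X$ omits. The earlier work relevant to us can be divided into four groups:
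\begin{enumerate}
\item Finite $X$ and finite $\mu$. Folkman \cite{Folkman} found hosts with the clique number of $X$. Ne\v{s}et\v{r}il and R\"odl \cite{NR76} found hosts whose small subgraphs lie in forests of copies of $X$, and such forests cannot be avoided \cite{DHKZ}. For colorings of edges, see \cite{NR79,RR}.
\item Countable $X$ and finite $\mu$. The Henson graphs are their own hosts, by Komj\'ath and R\"odl \cite{KR} and El-Zahar and Sauer \cite{ES}. Nguyen Van Th\'e and Sauer \cite{NVTS} proved the same for the Urysohn spaces with distances in $\{1,\dots,D\}$.
\item Arbitrary $X$ and infinite $\mu$. Here there are the theorems of Hajnal and Komj\'ath \cite{HK} and of Komj\'ath \cite{Komjath}, which are stated below.
\item Metric spaces and infinite $\mu$. Shelah and Verner \cite{SV} found $\aleph_0$-hosts for countable bounded metric spaces, where a copy is allowed to rescale the metric.
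\end{enumerate}
Our main theorem belongs to (3), and is the infinite counterpart of the forest theorem in (1). Its proof also gives new results in (4) and an uncountable version of the theorem of Nguyen Van Th\'e and Sauer.

\subsection{Short odd cycles}

The finite constructions in (1) use hypergraphs of large girth and large chromatic number. With infinitely many colors this route is closed, as the second half of the following theorem of 1966 shows.

\begin{theorem}[Erd\H{o}s and Hajnal \cite{EH}]\label{thm:EH}
For every cardinal $\mu$ and every $n<\omega$ there is a graph of chromatic number greater than $\mu$ with no odd cycle of length at most $2n+1$. On the other hand, every graph of uncountable chromatic number contains every finite bipartite graph.
\end{theorem}

The first half is a statement about hosts of an edge, and it raises the problem of replacing the edge by an arbitrary graph.

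\begin{question}\label{q:main}
Suppose that a graph $X$ has no odd cycle of length at most $2n+1$, and let $\mu$ be a cardinal. Does $X$ have a $\mu$-host with no odd cycle of length at most $2n+1$?
\end{question}

Two theorems give partial answers.

\begin{theorem}[Hajnal and Komj\'ath \cite{HK}]\label{thm:HK}
If a graph $X$ has no clique of size $\lambda$, then for every $\mu$ it has a $\mu$-host with no clique of size $\lambda$.
\end{theorem}

\begin{theorem}[Komj\'ath \cite{Komjath}]\label{thm:Kom}
Let $k,t<\omega$, let $\mu$ be infinite, and let $X$ be a $k$-chromatic graph of size at most $\mu$. Then $X$ has a $\mu$-host of size $\mu^+$ in which every subgraph with fewer than $t$ vertices is $k$-colorable.
\end{theorem}

Theorem \ref{thm:HK} settles Question \ref{q:main} for $n=1$, and Theorem \ref{thm:Kom} settles it for bipartite $X$. Neither applies when $n\geq2$ and $X$ is not bipartite. Hajnal and Komj\'ath also showed that Theorem \ref{thm:HK} can fail for forbidden subgraphs other than cliques. As far as we know, no \textsf{ZFC} answer to Question \ref{q:main} has appeared.

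\subsection{Main results}

We answer Question \ref{q:main} positively, by controlling every ball of a given radius in the host. The theorem holds for relational structures in the sense of Section \ref{sec:prelim}, which include graphs, directed graphs and hypergraphs. Informally, a \emph{forest of copies} of $X$ is obtained by gluing copies of $X$ at single vertices without closing a cycle of copies.

\begin{introMain}
Let $X$ be a structure, $\mu$ a cardinal and $1\leq n<\omega$, and put $\theta=|X|+\mu+\aleph_0$. There is a structure $Y$ of size at most $2^\theta$ such that $Y\arr(X)^1_\mu$ and every ball of radius $n$ in $Y$ has a homomorphism into a forest of copies of $X$.
\end{introMain}

\begin{introOdd}
For every graph $X$, cardinal $\mu$ and $1\leq n<\omega$, there is a graph $Y\arr(X)^1_\mu$ with all of the following properties:
\begin{enumerate}
\item If $m\leq n$ and $X$ has no odd cycle of length at most $2m+1$, then neither does $Y$.
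\item If $X$ has no clique of size $\lambda$, then neither does $Y$.
\item Every ball of radius $n$ in $Y$ has chromatic number at most that of $X$.
\end{enumerate}
\end{introOdd}

Item (1) answers Question \ref{q:main}, and item (2) is the conclusion of Theorem \ref{thm:HK}. Item (3) extends the conclusion of Theorem \ref{thm:Kom} to whole balls and to infinite chromatic numbers. Our bound on the size of the host is $2^\theta$, so we recover Komj\'ath's bound $\mu^+$ only when $2^\mu=\mu^+$.

The forests in Theorem \ref{thm:main} cannot be replaced by anything smaller. This leads to a complete solution for classes defined by local obstructions. Let $\Forb(\mathcal F)$ be the class of structures which receive no homomorphism from a member of $\mathcal F$.

\begin{introClass}
Let $n<\omega$ and let $\mathcal F$ be a class of structures, finite or infinite, each of radius at most $n$. The following are equivalent:
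\begin{enumerate}
\item Every $X\in\Forb(\mathcal F)$ has a $\mu$-host in $\Forb(\mathcal F)$ for every $\mu$.
\item Every forest of copies of a member of $\Forb(\mathcal F)$ is in $\Forb(\mathcal F)$.
\end{enumerate}
\end{introClass}

These results are derived in Section \ref{sec:hosts} from a partition theorem for metric spaces with a free group action, proved in Section \ref{sec:large}. The group keeps track of how the copies of $X$ are glued along short walks. Our notion of largeness is adapted from Nguyen Van Th\'e and Sauer \cite{NVTS}. They work with finite conditions and pass to subcopies of a countable space. We work with infinite conditions in one saturated space, so that infinitely many colors can be eliminated in turn; saturated metric spaces were used for infinitely many colors in \cite{SV}. The main step is Lemma \ref{lem:lower}, which moves all points of the target one unit closer to a color class, in finitely many rounds.

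In Section \ref{sec:metric} we take the group to be trivial. For metric spaces, ``copy'' always means isometric copy.

\begin{introMetric}
Every bounded, uniformly discrete metric space $X$ has a $\mu$-host of size at most $2^{|X|+\mu+\aleph_0}$, for every cardinal $\mu$.
\end{introMetric}

Neither hypothesis can be dropped, even for two colors (Proposition \ref{prop:negative}). At an inaccessible cardinal the host need not be larger than the target:

\begin{introInacc}
Let $\kappa$ be $\omega$ or strongly inaccessible, let $1\leq D<\omega$, and let $U$ be a $\kappa$-saturated metric space of size $\kappa$ with nonzero distances in $\{1,\dots,D\}$. Then $U\arr(U)^1_\mu$ for every $\mu<\kappa$.
\end{introInacc}

The case $\kappa=\omega$ is the theorem of \cite{NVTS}.

\section{Definitions and preliminaries}\label{sec:prelim}

By a \emph{structure} we mean a nonempty relational structure in which each relation has finite arity at least $2$ and consists of tuples with pairwise distinct entries. A graph is a structure with one symmetric binary relation. A \emph{homomorphism} maps tuples of each relation to tuples of the same relation, and an \emph{embedding} is an isomorphism onto an induced substructure. The relation $Y\arr(X)^1_\mu$ is defined as for graphs, and $\mu$ is always nonzero.

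Two vertices are \emph{adjacent} if they occur together in a tuple of some relation. The \emph{ball} $B_Y(v,n)$ is the substructure induced on the vertices which can be reached from $v$ in at most $n$ steps between adjacent vertices. A structure $F$ has \emph{radius at most $n$} if $F=B_F(v,n)$ for some $v$. A homomorphism maps such an $F$ into a ball of radius $n$.

\subsection{Background and basic results on forests of copies}

\begin{definition}
A structure $T$ is a \emph{forest of copies of $X$} if there are injections $\iota_j:X\to T$, $j\in J$, whose ranges cover $T$, such that:
\begin{enumerate}
\item $R^T=\bigcup_{j\in J}\iota_j[R^X]$ for each relation symbol $R$.
\item The \emph{incidence graph} is acyclic. This is the bipartite graph with sides $T$ and $J$ in which $t$ is joined to $j$ when $t\in\iota_j[X]$.
\end{enumerate}
\end{definition}

By (2), two of the copies $\iota_j[X]$ share at most one vertex, so each $\iota_j$ is an embedding. Suppose that a component of the incidence graph is rooted at a vertex of $T$. Then each copy in that component has a unique vertex nearest to the root, which we call its \emph{parent}. Every vertex of the component other than the root is a non-parent vertex of exactly one copy.

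\begin{fact}\label{fact:forest}
Let $X$ be a graph and $T$ a forest of copies of $X$. Then every cycle and every clique of $T$ lies in a single copy, and $T$ has the same chromatic number as $X$.
\end{fact}

\begin{proof}
Suppose that the edges of a cycle belong to more than one copy. The successive copies, together with the vertices at which the cycle changes copy, form a closed walk without backtracking in the incidence graph. This is impossible. In particular each triangle lies in one copy. As each edge lies in only one copy, the same holds for cliques.

For the chromatic number, root each component, color the roots, and color the copies in order of their distance from the root. When a copy is reached, only its parent has been colored. So we may use a fixed proper coloring of $X$ with two colors interchanged if necessary.
\end{proof}

We will use one particular forest. Let $V$ be the vertex set of $X$, and let $\Gamma$ be the free group on $V$. Define the structure $T(X)$ on the set $\Gamma$ by
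\[
R^{T(X)}=\{(gx_1,\dots,gx_k)\mid g\in\Gamma,\ (x_1,\dots,x_k)\in R^X\}.
\]

\begin{lemma}\label{lem:cayley}
$T(X)$ is a forest of copies of $X$.
\end{lemma}

\begin{proof}
Let $\iota_g(x)=gx$ for $g\in\Gamma$. Suppose that the incidence graph has a cycle through the copies $g_1,\dots,g_m$ and the vertices $t_1,\dots,t_m$, where $m\geq2$ and $t_j=g_jx_j=g_{j+1}y_j$, with indices modulo $m$. Since $g_j\neq g_{j+1}$ we have $x_j\neq y_j$, and since $t_j\neq t_{j+1}$ we have $y_j\neq x_{j+1}$. Hence $x_1y_1^{-1}\cdots x_my_m^{-1}$ is a nonempty reduced word. But it equals $(g_1^{-1}g_2)\cdots(g_m^{-1}g_1)$, which is the identity, a contradiction.
\end{proof}

\subsection{Metric spaces with a group action}

Fix a group $\Gamma$ with identity $e$, an integer $D\geq1$, and a set $\Delta$ which is either $\{1,\dots,D\}$ or the real interval $[1,D]$. For a set $A$, let $\tilde A=\Gamma\times A$, with the action $g(h,a)=(gh,a)$.

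\begin{definition}\label{def:space}
A \emph{$\Gamma$-space} is a set $A$, possibly empty, together with a metric $d$ on $\tilde A$ such that:
\begin{enumerate}
\item[(a)] $d(p,q)\in\Delta$ whenever $p\neq q$.
\item[(b)] $d(gp,gq)=d(p,q)$ for all $g\in\Gamma$.
\item[(c)] $d((g,a),(h,a))=D$ whenever $g\neq h$.
\end{enumerate}
An \emph{embedding} of $\Gamma$-spaces is a map $\varphi:A\to B$ such that $(g,a)\mapsto(g,\varphi(a))$ is isometric. If $\varphi$ is an inclusion, then $A$ is a \emph{subspace} of $B$.
\end{definition}

When $\Gamma$ is trivial, these are the metric spaces with nonzero distances in $\Delta$. When $|\Gamma|=2$, one can think of the two distances between a pair of points as the lengths of a shortest even walk and a shortest odd walk. That device goes back to Komj\'ath, Mekler and Pach \cite{KMP}. For general $\Gamma$, the set $\tilde A$ plays the role of the covering graph of a voltage graph \cite{Gross}.

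The union of a chain of $\Gamma$-spaces is a $\Gamma$-space. We also have the usual amalgamation.

\begin{lemma}\label{lem:amalgam}
Let $B$ and $C$ be $\Gamma$-spaces which induce the same subspace on $A=B\cap C$. For $p\in\tilde B$ and $p'\in\tilde C$, put
\begin{equation}\label{eq:amalgam}
d(p,p')=\min\Big\{D,\ \inf_{q\in\tilde A}\big(d_B(p,q)+d_C(q,p')\big)\Big\},
\end{equation}
where $\inf\emptyset=\infty$. Together with $d_B$ and $d_C$, this makes $B\cup C$ a $\Gamma$-space, called the \emph{amalgam} of $B$ and $C$ over $A$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:amalgam} agrees with $d_B$ or $d_C$ if one of the two points lies in $\tilde A$. Otherwise each sum is at least $2$, so the value is in $\Delta$. The right side is $1$-Lipschitz in $p$. Also, for $p_1,p_2\in\tilde B$ and $q_1,q_2\in\tilde A$,
\[
d_B(p_1,p_2)\leq d_B(p_1,q_1)+d_C(q_1,p')+d_C(p',q_2)+d_B(q_2,p_2).
\]
These two observations give the triangle inequalities for $p_1,p_2,p'$, and triangles with two points in $\tilde C$ are symmetric. Conditions (b) and (c) are inherited from $B$ and $C$.
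\end{proof}

Let $\kappa$ be an infinite regular cardinal. We call a set \emph{small} if its size is less than $\kappa$.

\begin{definition}
Let $U$ be a $\Gamma$-space, and let $*\notin U$.
\begin{enumerate}
\item A \emph{node} is a $\Gamma$-space $t$ on a set $A\cup\{*\}$, where $A=\dom(t)$ is a small subspace of both $U$ and $t$. A node $t'$ \emph{extends} $t$ if $t$ is a subspace of $t'$.
\item For $p\in\tilde A$ we write $t(p)=d((e,*),p)$. The \emph{depth} of $t$ is the infimum of these numbers, or $D$ if $A=\emptyset$.
\item A point $v\in U$ \emph{realizes} $t$ if the map which fixes $A$ and sends $*$ to $v$ is an embedding.
\item $U$ is \emph{$\kappa$-saturated} if every node is realized.
\end{enumerate}
\end{definition}

By (b) and (c), a node is determined by the function $p\mapsto t(p)$.

\begin{lemma}\label{lem:exist}
If $\theta$ is infinite and $|\Gamma|\leq\theta$, then there is a $\theta^+$-saturated $\Gamma$-space of size at most $2^\theta$.
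\end{lemma}

\begin{proof}
A $\Gamma$-space of size at most $2^\theta$ has at most $(2^\theta)^\theta\cdot(2^{\aleph_0})^\theta=2^\theta$ nodes with domain of size at most $\theta$. Amalgamating with these one at a time, we get an extension of size at most $2^\theta$ which realizes all of them. Repeat this $\theta^+$ times and take the union.
\end{proof}

In the same way, if $\kappa$ is $\omega$ or strongly inaccessible, $\Gamma$ is trivial and $\Delta=\{1,\dots,D\}$, then there is a $\kappa$-saturated space of size $\kappa$.

\section{Large nodes and the partition theorem for $\Gamma$-spaces}\label{sec:large}

In this section we fix a $\kappa$-saturated $\Gamma$-space $U$, a cardinal $\mu<\kappa$ and a coloring $c:U\to\mu$. We show that one color class contains a copy of every small $\Gamma$-space.

For an integer $r$ with $1\leq r\leq D$, let $P_r$ be the set of nodes of depth at least $r$. Thus $P_D\subseteq\dots\subseteq P_1$, and $P_1$ is the set of all nodes. Since $\kappa$ is regular, each $P_r$ is closed under unions of chains of length less than $\kappa$. The following definition is modeled on the largeness notion of \cite[Section 3]{NVTS}.

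\begin{definition}\label{def:large}
Let $i<\mu$. By recursion on $r$:
\begin{enumerate}
\item A node $t$ is \emph{$(i,1)$-large} if every extension of $t$ is realized by a point of color $i$.
\item For $1\leq r<D$, a node $t$ is \emph{$(i,r+1)$-large} if $t\in P_{r+1}$ and every extension of $t$ in $P_{r+1}$ has an $(i,r)$-large extension.
\end{enumerate}
\end{definition}

In particular, an $(i,r)$-large node belongs to $P_r$. The next fact is immediate from the definition.

\begin{fact}\label{fact:open}
If $t$ is $(i,r)$-large and $t'\in P_r$ extends $t$, then $t'$ is $(i,r)$-large.
\end{fact}

\begin{lemma}\label{lem:dense}
Let $1\leq r\leq D$. Every $t\in P_r$ has an extension which is $(i,r)$-large for some $i<\mu$.
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose that $t\in P_r$ is a counterexample. We build an increasing continuous chain $\langle t_i\mid i\leq\mu\rangle$ in $P_r$ with $t_0=t$. At step $i$ we use the assumption that $t_i$ is not $(i,r)$-large.

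If $r=1$, let $t_{i+1}$ be an extension of $t_i$ with no realization of color $i$. By saturation, some $v\in U$ realizes $t_\mu$. Then $v$ realizes $t_{i+1}$ for $i=c(v)$, a contradiction.

If $r>1$, let $t_{i+1}\in P_r$ be an extension of $t_i$ with no $(i,r-1)$-large extension. Since $t_\mu\in P_r\subseteq P_{r-1}$, the induction hypothesis gives an $i<\mu$ and an $(i,r-1)$-large extension of $t_\mu$. This node also extends $t_{i+1}$, a contradiction.
\end{proof}

Let $X$ be a small $\Gamma$-space, disjoint from $U$. A \emph{position} of $X$ is a $\Gamma$-space $W$ on a set $A\cup X$, where $A$ is a small subspace of $U$, such that $A$ and $X$ are subspaces of $W$. For $x\in X$, let $W_x$ be the node obtained from the subspace $A\cup\{x\}$ by renaming $x$ as $*$.

The point of the next lemma is that extending the node of one point within $P_r$ gives the other points new distances of at least $r+1$. So they keep whatever largeness they had.

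\begin{lemma}\label{lem:lower}
Let $1\leq r<D$. If $X$ has a position in which every $W_x$ is $(i,r+1)$-large, then it has a position in which every $W_x$ is $(i,r)$-large.
\end{lemma}

\begin{proof}
Enumerate $X$ without repetitions as $\langle x_\xi\mid\xi<\lambda\rangle$, where $\lambda<\kappa$. Starting from the given position, we build an increasing continuous chain of positions $\langle W^\xi\mid\xi\leq\lambda\rangle$ such that
\begin{itemize}
\item[$(*)$] $W^\xi_{x_\eta}$ is $(i,r)$-large for $\eta<\xi$, and $(i,r+1)$-large for $\eta\geq\xi$.
\end{itemize}
At limit stages, $(*)$ follows from Fact \ref{fact:open} and the closure of $P_r$ and $P_{r+1}$ under unions of chains.

Suppose that $W^\xi$ has been defined on $A\cup X$, and let $x=x_\xi$. The node $W^\xi_x$ is $(i,r+1)$-large, so it has an $(i,r)$-large extension $u$. Let $A'=\dom(u)$, and regard $u$ as a $\Gamma$-space on $A'\cup\{x\}$. Let $W^{\xi+1}$ be the amalgam of $W^\xi$ and $u$ over $A\cup\{x\}$. This is a position, and $W^{\xi+1}_x=u$.

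Let $y\in X\setminus\{x\}$ and $p\in\Gamma\times(A'\setminus A)$. We check that
\[
d((e,y),q)+d(q,p)\geq r+1\quad\text{for every }q\in\Gamma\times(A\cup\{x\}).
\]
If $q\in\tilde A$, then the first term is at least $r$ because $W^\xi_y\in P_r$, and the second is at least $1$. If $q=(g,x)$, then the first term is at least $1$, and the second equals $u(g^{-1}p)\geq r$.

As $r+1\leq D$, formula \eqref{eq:amalgam} gives $W^{\xi+1}_y(p)\geq r+1$. Hence $W^{\xi+1}_y$ belongs to $P_r$, and it belongs to $P_{r+1}$ if $W^\xi_y$ does. By Fact \ref{fact:open}, $(*)$ holds at $\xi+1$. The position $W^\lambda$ is as required.
\end{proof}

\begin{theorem}\label{thm:gamma}
Let $U$ be a $\kappa$-saturated $\Gamma$-space, $\mu<\kappa$ and $c:U\to\mu$. Then there is an $i<\mu$ such that every $\Gamma$-space of size less than $\kappa$ embeds into $c^{-1}\{i\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dense}, applied to the node with empty domain, there are an $i<\mu$ and an $(i,D)$-large node $t$. Let $X$ be a small $\Gamma$-space, which we may assume is disjoint from $U$. The amalgam of $\dom(t)$ and $X$ over the empty set is a position in which the node of every point is $t$. Applying Lemma \ref{lem:lower} for $r=D-1,\dots,1$, we obtain a position $W$ on some $A\cup X$ in which every $W_x$ is $(i,1)$-large.

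Enumerate $X$ without repetitions as $\langle x_\xi\mid\xi<\lambda\rangle$. We extend the identity on $A$ to an embedding $\varphi:W\to U$, one point at a time. Suppose that $\varphi$ embeds $A\cup\{x_\eta\mid\eta<\xi\}$. Transport the subspace $A\cup\{x_\eta\mid\eta\leq\xi\}$ along $\varphi$, sending $x_\xi$ to $*$. The result is a node which extends $W_{x_\xi}$, so it is realized by a point of color $i$. Let $\varphi(x_\xi)$ be such a point. In the end, the restriction of $\varphi$ to $X$ is the required embedding.
\end{proof}

\section{Hosts which are locally forests of copies}\label{sec:hosts}

We now apply Theorem \ref{thm:gamma} to the free group on the vertices of the target.

\begin{theorem}\label{thm:main}
Let $X$ be a structure, $\mu$ a cardinal and $1\leq n<\omega$, and put $\theta=|X|+\mu+\aleph_0$. There is a structure $Y$ of size at most $2^\theta$ such that $Y\arr(X)^1_\mu$ and every ball of radius $n$ in $Y$ has a homomorphism into a forest of copies of $X$. If $X$ is a graph, then so is $Y$.
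\end{theorem}

\begin{proof}
Let $V$ be the vertex set of $X$ and $\Gamma$ the free group on $V$, so that $|\Gamma|\leq\theta$. Let $D=2n+2$ and $\Delta=\{1,\dots,D\}$.

To each nonempty $\Gamma$-space $A$ we associate a structure $S(A)$ on the set $A$. For a $k$-ary symbol $R$, put $(u_1,\dots,u_k)$ into $R^{S(A)}$ if there is a tuple $(x_1,\dots,x_k)\in R^X$ such that
\begin{equation}\label{eq:witness}
d\big((x_j,u_j),(x_l,u_l)\big)=1\quad\text{for all }j\neq l.
\end{equation}
We call $(x_1,\dots,x_k)$ a \emph{witness}. Since the $x_j$ are distinct and $D>1$, condition (c) shows that the $u_j$ are distinct. If $R^X$ is symmetric, then so is $R^{S(A)}$. Condition \eqref{eq:witness} involves only the subspace $\{u_1,\dots,u_k\}$, so an embedding of $\Gamma$-spaces $A\to B$ is an embedding of structures $S(A)\to S(B)$.

Next we make $V$ into a $\Gamma$-space. For distinct points $(g,x),(h,y)\in\Gamma\times V$, let
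\[
d\big((g,x),(h,y)\big)=
\begin{cases}
1&\text{if }gx^{-1}=hy^{-1},\\
D&\text{otherwise.}
\end{cases}
\]
This is a metric, since the first case is given by an equivalence relation, and it satisfies (a)--(c).

\begin{claim}\label{claim:SV}
$S(V)=X$.
\end{claim}

\begin{proof}[Proof of claim]
A tuple in $R^X$ is its own witness. Conversely, suppose that $(x_1,\dots,x_k)$ is a witness for $(u_1,\dots,u_k)\in V^k$. Then the elements $x_ju_j^{-1}$ of $\Gamma$ are all equal. If their common value were not $e$, then $x_1u_1^{-1}$ and $x_2u_2^{-1}$ would be the same reduced word, contradicting $x_1\neq x_2$. So $u_j=x_j$ for every $j$, and $(u_1,\dots,u_k)\in R^X$.
\end{proof}

By Lemma \ref{lem:exist}, fix a $\theta^+$-saturated $\Gamma$-space $U$ of size at most $2^\theta$, and let $Y=S(U)$. Given a coloring of $U$ with $\mu$ colors, Theorem \ref{thm:gamma} embeds the $\Gamma$-space $V$ into one color class. By Claim \ref{claim:SV}, this is an embedding of $X$ into $Y$. Hence $Y\arr(X)^1_\mu$.

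It remains to treat the balls. By Lemma \ref{lem:cayley}, the following claim completes the proof.

\begin{claim}
For every $v\in Y$ there is a homomorphism $h:B_Y(v,n)\to T(X)$.
\end{claim}

\begin{proof}[Proof of claim]
If $(u_1,\dots,u_k)\in R^Y$ has witness $(x_1,\dots,x_k)$, then by \eqref{eq:witness} and (b),
\begin{equation}\label{eq:step}
d\big((g,u_j),(gx_j^{-1}x_l,u_l)\big)\leq1\quad\text{for all }g\in\Gamma\text{ and all }j,l.
\end{equation}
Apply this along a path from $v$. We see that for each $u\in B_Y(v,n)$ there is an $h(u)\in\Gamma$ with
\[
d\big((e,v),(h(u),u)\big)\leq n.
\]
Let $(u_1,\dots,u_k)\in R^Y$ lie in the ball and have witness $(x_1,\dots,x_k)$. Put $g=h(u_1)x_1^{-1}$. By \eqref{eq:step}, the point $(gx_l,u_l)$ is within distance $1$ of $(h(u_1),u_1)$. Passing through $(e,v)$, we get
\[
d\big((gx_l,u_l),(h(u_l),u_l)\big)\leq 1+n+n<D.
\]
By (c), $h(u_l)=gx_l$ for every $l$. Thus $(h(u_1),\dots,h(u_k))\in R^{T(X)}$.
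\end{proof}
\end{proof}

\begin{corollary}\label{cor:odd}
For every graph $X$, cardinal $\mu$ and $1\leq n<\omega$, there is a graph $Y\arr(X)^1_\mu$ with all of the following properties:
\begin{enumerate}
\item If $m\leq n$ and $X$ has no odd cycle of length at most $2m+1$, then neither does $Y$.
\item If $X$ has no clique of size $\lambda$, then neither does $Y$.
\item Every ball of radius $n$ in $Y$ has chromatic number at most that of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y$ be given by Theorem \ref{thm:main}. An odd cycle of length at most $2m+1$ in $Y$ lies in a ball of radius $n$. Its image in a forest of copies of $X$ is a closed walk of odd length, which contains an odd cycle of length at most $2m+1$. By Fact \ref{fact:forest}, this cycle lies in a copy of $X$. This proves (1).

A clique also lies in a ball, and a homomorphism maps it injectively onto a clique. So Fact \ref{fact:forest} gives (2). For (3), pull back a proper coloring of the forest.
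\end{proof}

\subsection{The forests are unavoidable}

The following converse is the analogue, for homomorphisms and infinite structures, of the finite result in \cite{DHKZ}.

\begin{proposition}\label{prop:converse}
Suppose that $Y\arr(X)^1_\mu$, where $\mu\geq|X|+\aleph_0$. Then every ball in a forest of copies of $X$ has a homomorphism into $Y$.
\end{proposition}

\begin{proof}
Let $Y_0=Y$. Let $Y_{k+1}$ be the set of those $v\in Y_k$ such that for every $x\in X$, some embedding of $X$ into $Y_k$ sends $x$ to $v$.

Fix $m<\omega$. We first show that $Y_m\neq\emptyset$. Otherwise, each vertex $v$ lies in $Y_k\setminus Y_{k+1}$ for some $k<m$. Color $v$ by a pair $(k,x)$, where $x$ shows that $v\notin Y_{k+1}$. There is an embedding $\varphi$ of $X$ whose range has a single color $(k,x)$. This range lies in $Y_k$, which contradicts the choice of the color of $\varphi(x)$.

Now let $T$ be a forest of copies of $X$, and root the incidence graph at $t\in T$. The \emph{height} of a vertex is half its distance from $t$ in the incidence graph. Every vertex of $B_T(t,m)$ has height at most $m$. We define $h$ on the vertices of height at most $m$, so that those of height $k$ are sent into $Y_{m-k}$.

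Choose $h(t)\in Y_m$. Suppose that the copy $\iota_j[X]$ has parent $\iota_j(x)$ of height $k<m$. Choose an embedding $\varphi:X\to Y_{m-k-1}$ with $\varphi(x)=h(\iota_j(x))$, and extend $h$ so that $h\circ\iota_j=\varphi$. Each tuple of a relation of $B_T(t,m)$ lies in one copy and contains a non-parent vertex of it, so the parent of that copy has height less than $m$. Hence $h$ is a homomorphism on $B_T(t,m)$.
\end{proof}

\begin{theorem}\label{thm:classes}
Let $n<\omega$ and let $\mathcal F$ be a class of structures, finite or infinite, each of radius at most $n$. The following are equivalent:
\begin{enumerate}
\item Every $X\in\Forb(\mathcal F)$ has a $\mu$-host in $\Forb(\mathcal F)$ for every $\mu$.
\item Every forest of copies of a member of $\Forb(\mathcal F)$ is in $\Forb(\mathcal F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $n\geq1$. Let $X\in\Forb(\mathcal F)$.

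Assume (2), and let $Y$ be given by Theorem \ref{thm:main}. A homomorphism from some $F\in\mathcal F$ into $Y$ would take values in a ball of radius $n$. It would therefore give a homomorphism from $F$ into a forest of copies of $X$, contrary to (2).

Assume (1), and let $Y\in\Forb(\mathcal F)$ be a host of $X$ for $\mu=|X|+\aleph_0$. A homomorphism from some $F\in\mathcal F$ into a forest of copies of $X$ would take values in a ball. By Proposition \ref{prop:converse}, it would give a homomorphism from $F$ into $Y$, a contradiction.
\end{proof}

\begin{remark}
Take $X$ to be an edge and $\mu=\aleph_0$. By Theorem \ref{thm:EH}, every host contains a $4$-cycle, so the homomorphisms in Theorem \ref{thm:main} cannot be required to be injective. Every host also contains an odd cycle. So no single $Y$ works for all $n$, and the common bound on the radii in Theorem \ref{thm:classes} is needed.
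\end{remark}

\section{Partitions of metric spaces}\label{sec:metric}

In this section $\Gamma$ is trivial, and we identify $\tilde A$ with $A$. A metric space is \emph{uniformly discrete} if its nonzero distances have a positive lower bound.

\begin{theorem}\label{thm:metric}
Every bounded, uniformly discrete metric space $X$ has a $\mu$-host of size at most $2^{|X|+\mu+\aleph_0}$, for every cardinal $\mu$.
\end{theorem}

\begin{proof}
Multiply the metric of $X$ by a constant so that its nonzero distances lie in $\Delta=[1,D]$ for some integer $D$. Apply Lemma \ref{lem:exist} and Theorem \ref{thm:gamma} with $\theta=|X|+\mu+\aleph_0$ and $\kappa=\theta^+$. Then divide the metric of the resulting host by the same constant.
\end{proof}

Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} used colorings by annuli to show that certain spaces are not their own hosts. The same idea excludes hosts of any size.

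\begin{proposition}\label{prop:negative}
If $X$ is unbounded, or if $X=\mathbb Q\cap[0,1]$, then $X$ has no $2$-host.
\end{proposition}

\begin{proof}
Let $Y$ be a nonempty metric space.

Suppose first that $X$ is unbounded, and fix $x_*\in X$ and $o\in Y$. Let $r_0=0$ and $r_1=1$. Given $r_{k+1}$, choose $x_k\in X$ with $d(x_*,x_k)\geq2r_{k+1}$, and put $r_{k+2}=d(x_*,x_k)+r_{k+1}$. Color $y\in Y$ by the parity of the $k$ such that $d(o,y)\in[r_k,r_{k+1})$. If an isometric embedding sends $x_*$ into the $k$th annulus, then by the triangle inequality it sends $x_k$ into the next one. So no copy of $X$ is monochromatic.

Now let $X=\mathbb Q\cap[0,1]$. Well-order $Y$, and let $a(y)$ be the first point at distance less than $\frac13$ from $y$. Color $y$ by the parity of the $k$ such that
\[
\tfrac1{k+1}<\tfrac13-d(a(y),y)\leq\tfrac1k.
\]
Let $\varphi:X\to Y$ be isometric, and let $a$ be the first of the points $a(\varphi(q))$, $q\in X$. Then $a(\varphi(q))=a$ whenever $d(a,\varphi(q))<\frac13$. The function $q\mapsto d(a,\varphi(q))$ extends continuously to $[0,1]$. It takes a value less than $\frac13$, and it is at least $\frac12$ at one of the endpoints. Hence, for every sufficiently large $k$, there is a rational $q$ with $\frac1{k+1}<\frac13-d(a,\varphi(q))<\frac1k$. So both colors occur on $\varphi[X]$.
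\end{proof}

\subsection{Indivisibility at inaccessible cardinals}

For a target of size $\kappa$, Lemma \ref{lem:lower} would produce a set of parameters which is no longer small. We get around this by treating the points in classes.

\begin{theorem}\label{thm:inacc}
Let $\kappa$ be $\omega$ or strongly inaccessible, let $1\leq D<\omega$, and let $U$ be a $\kappa$-saturated metric space of size $\kappa$ with nonzero distances in $\{1,\dots,D\}$. Then $U\arr(U)^1_\mu$ for every $\mu<\kappa$.
\end{theorem}

\begin{proof}
Let $\Delta=\{1,\dots,D\}$ and fix $c:U\to\mu$. By Lemma \ref{lem:dense}, there are an $i<\mu$ and an $(i,D)$-large node. Let $A_0$ be the domain of this node. Let $\langle x_\alpha\mid\alpha<\kappa\rangle$ enumerate, without repetitions, a copy of $U$ which is disjoint from $U$, and put $Z_\alpha=\{x_\beta\mid\beta\geq\alpha\}$.

We construct an increasing continuous chain of small sets $A_\alpha\subseteq U$, points $v_\alpha\in A_{\alpha+1}$ of color $i$, and metrics $d_\alpha$ on $A_\alpha\cup Z_\alpha$. Each $d_\alpha$ has nonzero values in $\Delta$ and extends the given metrics of $A_\alpha$ and $Z_\alpha$. So it assigns to each $z\in Z_\alpha$ a node with domain $A_\alpha$. We require:
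\begin{enumerate}
\item[(i)] If $\gamma<\alpha$ and $z\in Z_\alpha$, then the node of $z$ at stage $\alpha$ extends its node at stage $\gamma$, and $d_\alpha(z,v_\gamma)=d(z,x_\gamma)$.
\item[(ii)] The node of each $z\in Z_\alpha$ is $(i,r)$-large, where $r$ is its depth.
\item[(iii)] $v_\alpha$ realizes the node of $x_\alpha$ at stage $\alpha$.
\end{enumerate}
By (i) and (iii), $x_\alpha\mapsto v_\alpha$ will be an isometric embedding into $c^{-1}\{i\}$.

At stage $0$, let all distances between $A_0$ and $Z_0$ be $D$. At a limit stage, take unions. The depth of the node of a given point is a nonincreasing integer, so it is eventually constant, and (ii) follows from Fact \ref{fact:open}.

Suppose that stage $\alpha$ is complete, and write $y=x_\alpha$ and $Z=Z_\alpha$. Put two points of $Z$ in the same \emph{class} if they have the same node at stage $\alpha$ and the same distance from $y$. By the assumption on $\kappa$, there are fewer than $\kappa$ classes. Note that $\{y\}$ is a class. For a class $E$, let $k(E)$ be the distance of its members from $y$, let $\delta(E)$ be the depth of their node at stage $\alpha$, and put
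\[
m(E)=\min\big\{\delta(E),\max\{k(E),1\}\big\}.
\]
Let $\rho(E,E')$ be the least value of $\sum_{j<l}\operatorname{dist}(E_j,E_{j+1})$ over all finite sequences of classes $E=E_0,\dots,E_l=E'$, where $\operatorname{dist}$ is the least distance between members. Then $\rho$ is an integer-valued metric on the classes, and $\rho(E,E')\leq d(z,z')$ for $z\in E$ and $z'\in E'$. Moreover, if $f$ is $1$-Lipschitz on $Z$ and constant on each class, then
\begin{equation}\label{eq:rho}
|f(E)-f(E')|\leq\rho(E,E').
\end{equation}

Let $A\subseteq U$ be a small set containing $A_\alpha$. Call a metric on $A\cup Z$ \emph{admissible} if it has nonzero values in $\Delta$, extends $d_\alpha$ and the metric of $A$, and gives all members of each class $E$ the same node $t_E$.

\begin{claim}\label{claim:class}
Suppose we are given an admissible metric on $A\cup Z$, a class $C$, and an extension $u$ of $t_C$ of depth at least $k(C)$. Let $A'=\dom(u)$. For a class $E$ and $p\in A'$, put
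\begin{equation}\label{eq:class}
t'_E(p)=\min\Big\{D,\ \min_{a\in A}\big(t_E(a)+d(a,p)\big),\ \rho(E,C)+u(p)\Big\}.
\end{equation}
Then the functions $t'_E$ define an admissible metric on $A'\cup Z$ which extends the given one, and $t'_C=u$. Moreover, $\rho(E,C)+u(p)\geq k(E)$ for all $E$ and $p$.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{eq:rho}, $\rho(E,C)\geq k(E)-k(C)$. Since $u(p)\geq k(C)$, the last assertion follows. Also by \eqref{eq:rho},
\begin{equation}\label{eq:old}
|t_E(a)-u(a)|\leq\rho(E,C)\quad\text{for }a\in A.
\end{equation}
This shows that $t'_E$ extends $t_E$. The equality $t'_C=u$ follows from the triangle inequality in $u$. All values of \eqref{eq:class} lie in $\Delta$.

Each term in \eqref{eq:class} is $1$-Lipschitz as a function of $p$, and also as a function of a point $z\in E$. Hence so is their minimum. The remaining triangle inequalities are
\[
d(p,p')\leq t'_E(p)+t'_E(p')\quad\text{and}\quad d(z,z')\leq t'_E(p)+t'_{E'}(p),
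\]
where $p,p'\in A'$, $z\in E$ and $z'\in E'$. Both are clear if one of the summands is $D$.

Consider the first inequality. If both summands are given by the second term of \eqref{eq:class}, it follows from $d(a,a')\leq t_E(a)+t_E(a')$. If both are given by the third term, it follows from $d(p,p')\leq u(p)+u(p')$. In the mixed case, \eqref{eq:old} gives
\[
t_E(a)+d(a,p)+\rho(E,C)+u(p')\geq d(p,a)+u(a)+u(p')\geq d(p,p').
\]

Consider the second inequality. If $t'_E(p)=t_E(a)+d(a,p)$, then the Lipschitz property of $t'_{E'}$ shows that the sum is at least $t_E(a)+t_{E'}(a)\geq d(z,z')$. The same holds with $E$ and $E'$ interchanged. If both summands are given by the third term, then the sum is at least $k(E)+k(E')\geq d(z,z')$.
\end{proof}

For $1\leq r\leq D$, put
\[
\ell_r(E)=\max\big\{m(E),\min\{\delta(E),r\}\big\}.
\]
Then $\ell_D(E)=\delta(E)$ and $\ell_1(E)=m(E)$. We extend $d_\alpha$ through admissible metrics in rounds $r=D-1,\dots,1$. Before round $r$, each $t_E$ will be $(i,\ell_{r+1}(E))$-large, and after it each $t_E$ will be $(i,\ell_r(E))$-large. The initial requirement holds by (ii).

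The numbers $\ell_{r+1}(C)$ and $\ell_r(C)$ differ only if $m(C)\leq r<\delta(C)$. In that case they are $r+1$ and $r$, and $k(C)\leq r$. In round $r$ we treat these classes one at a time, taking unions at limits. To treat $C$, choose an $(i,r)$-large extension $u$ of $t_C$ and apply Claim \ref{claim:class}.

We must check that this does not harm a class $E\neq C$. Suppose that we are currently requiring $t_E$ to be $(i,\ell)$-large, where $\ell$ is $\ell_{r+1}(E)$ or $\ell_r(E)$. Then $\ell\leq\max\{k(E),r+1\}$. The first two terms of \eqref{eq:class} are at least $\ell$, since $t_E\in P_\ell$. The third is at least $k(E)$ by the claim, and it is at least $r+1$ because $\rho(E,C)\geq1$ and $u\in P_r$. Thus $t'_E\in P_\ell$, and $t'_E$ is $(i,\ell)$-large by Fact \ref{fact:open}. The same fact handles the limit steps.

There are fewer than $\kappa$ steps in all. So we end with a small set $A$ and an admissible metric on $A\cup Z$ in which each $t_E$ is $(i,m(E))$-large. Since $m(\{y\})=1$, some point $v_\alpha$ of color $i$ realizes $t_{\{y\}}$. Let $A_{\alpha+1}=A\cup\{v_\alpha\}$, and obtain $d_{\alpha+1}$ by renaming $y$ as $v_\alpha$. Conditions (i) and (iii) hold.

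Finally, let $z$ belong to a class $E\neq\{y\}$. Its new node extends $t_E$ and takes the value $k(E)\geq m(E)$ at $v_\alpha$. So this node lies in $P_{m(E)}$ and is $(i,m(E))$-large. Its depth is at most $\min\{\delta(E),k(E)\}=m(E)$, and hence equals $m(E)$. This gives (ii).
\end{proof}

\section{Open problems and further directions}

The host in Theorem \ref{thm:main} has size up to $2^\theta$ because we close under unions of $\theta$ many nodes. Theorem \ref{thm:Kom} suggests that less may suffice, at least for simple targets.

\begin{question}
Let $X$ be a finite graph and $\mu$ an infinite cardinal. Does \textsf{ZFC} prove that the host in Theorem \ref{thm:main} can be taken of size $\mu^+$?
\end{question}

Theorem \ref{thm:metric} and Proposition \ref{prop:negative} leave a gap among the bounded spaces with arbitrarily small distances.

\begin{question}
Which metric spaces have an isometric $\mu$-host for every $\mu$?
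\end{question}

The proof of Theorem \ref{thm:inacc} uses inaccessibility to bound the number of classes. It also uses the triviality of $\Gamma$, since in a general $\Gamma$-space a class can be close to one of its own translates.

\begin{question}
Does Theorem \ref{thm:inacc} hold when $\kappa=\kappa^{<\kappa}$ is a successor cardinal? For inaccessible $\kappa$, does it hold for $\kappa$-saturated $\Gamma$-spaces, where $\Gamma$ is any group of size less than $\kappa$?
\end{question}

\begin{thebibliography}{99}

\bibitem{DLPS}
C. Delhomm\'e, C. Laflamme, M. Pouzet, and N. Sauer, \emph{Divisibility of countable metric spaces}, European J. Combin. \textbf{28} (2007), 1746--1769.

\bibitem{DHKZ}
S. Diskin, I. Hoshen, M. Krivelevich, and M. Zhukovskii, \emph{On vertex Ramsey graphs with forbidden subgraphs}, arXiv:2211.13966.

\bibitem{ES}
M. El-Zahar and N. Sauer, \emph{The indivisibility of the homogeneous $K_n$-free graphs}, J. Combin. Theory Ser. B \textbf{47} (1989), 162--170.

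\bibitem{EH}
P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{Folkman}
J. Folkman, \emph{Graphs with monochromatic complete subgraphs in every edge coloring}, SIAM J. Appl. Math. \textbf{18} (1970), 19--24.

\bibitem{Gross}
J. L. Gross, \emph{Voltage graphs}, Discrete Math. \textbf{9} (1974), 239--246.

\bibitem{HK}
A. Hajnal and P. Komj\'ath, \emph{Embedding graphs into colored graphs}, Trans. Amer. Math. Soc. \textbf{307} (1988), 395--409.

\bibitem{Komjath}
P. Komj\'ath, \emph{A Ramsey-style extension of a theorem of Erd\H{o}s and Hajnal}, Fund. Math. \textbf{170} (2001), 119--122.

\bibitem{KMP}
P. Komj\'ath, A. H. Mekler, and J. Pach, \emph{Some universal graphs}, Israel J. Math. \textbf{64} (1988), 158--168.

\bibitem{KR}
P. Komj\'ath and V. R\"odl, \emph{Coloring of universal graphs}, Graphs Combin. \textbf{2} (1986), 55--60.

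\bibitem{NR76}
J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{Partitions of vertices}, Comment. Math. Univ. Carolin. \textbf{17} (1976), 85--95.

\bibitem{NR79}
J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{On Ramsey graphs without cycles of short odd lengths}, Comment. Math. Univ. Carolin. \textbf{20} (1979), 565--582.

\bibitem{NVTS}
L. Nguyen Van Th\'e and N. W. Sauer, \emph{The Urysohn sphere is oscillation stable}, Geom. Funct. Anal. \textbf{19} (2009), 536--557; arXiv:0710.2884.

\bibitem{RR}
C. Reiher and V. R\"odl, \emph{The girth Ramsey theorem}, arXiv:2308.15589.

\bibitem{SV}
S. Shelah and J. L. Verner, \emph{Ramsey partitions of metric spaces}, arXiv:2210.12836.

\end{thebibliography}

\end{document}
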